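\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\mz{{\mathbb{Z}}}
\def\mn{{\mathbb{N}}}
\def\field{{\mathbb{F}}}
\def\sepbeta{\beta_{\mathrm{sep}}}
\def\dstar{\mathsf{d}^*}

\begin{document}

\title[A short proof of the separating degree bound]
{A short proof of the degree bound for separating invariants of abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short, self-contained proof is given for a theorem of Domokos: in non-modular characteristic, the orbits of a finite abelian group with invariant factors $n_1,\dots,n_r$ are separated by polynomial invariants of degree at most $1+\sum(n_i-1)$, and this bound is sharp exactly when at most $(r+1)/2$ of the $n_i$ exceed $2$. The proof counts the divisors of the lexicographically first invariant monomial separating two given points.
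\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a finite abelian group, and let $\field$ be an algebraically closed field in which $|G|$ is invertible. For a finite dimensional $G$-module $V$ over $\field$, denote by $\mathcal{O}(V)^G$ the algebra of invariant polynomial functions on $V$. An invariant $f$ {\it separates} the points $v,w\in V$ if $f(v)\neq f(w)$. The {\it separating Noether number} $\sepbeta(G)$ of Kohls and Kraft \cite{kohls-kraft} is the least positive integer $d$ such that, in every $V$, any two points separated by an invariant are separated by a homogeneous invariant of degree at most $d$. It does not exceed the {\it Noether number} $\beta(G)$, the least $d$ such that every $\mathcal{O}(V)^G$ is generated in degrees at most $d$.

Throughout we write
\[G\cong C_{n_1}\oplus\dots\oplus C_{n_r},\qquad 1<n_r\mid\dots\mid n_1,\qquad \dstar(G):=\sum_{i=1}^r(n_i-1),\]
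and we put $s:=\lfloor (r+1)/2\rfloor$ and $n_i:=1$ for $i>r$. Domokos \cite[Theorem 3.10]{domokos} proved that $\sepbeta(G)\le\dstar(G)+1$, with equality precisely when $G$ is cyclic or $n_{s+1}=\dots=n_r=2$. The purpose of this paper is to give a simpler proof of this result, which appears below as Theorem~\ref{thm:main}.

We know of two earlier routes to the theorem. The original one starts from a characterization of separating sets of monomials, involving the Helly dimension \cite{domokos-szabo}. It compares $\dstar$ along a chain of subgroups by means of Littlewood--Richardson coefficients and Pieri's rule, and it treats equality by a case analysis of normal forms under all orderings of the variables.

The second route passes through the exact value of $\sepbeta(G)$. Following work of Schefler \cite{schefler-copies,schefler-ranktwo} and of Schefler, Zhao and Zhong \cite{szz}, Huang \cite{huang} showed that this value is $n_1+\dots+n_s$ for odd $r$, and $n_1+\dots+n_s+n_{s+1}/p$ for even $r>0$, where $p$ is the least prime divisor of $n_r$. That result is stronger than Theorem~\ref{thm:main}, and we do not reprove it. Its proof, however, builds on Corollary 2.6 and (through \cite{szz}) Proposition 3.9(i) of \cite{domokos}, which together already give the bound $\dstar(G)+1$. To these it adds a lifting lemma from \cite{szz}, the diameter theorem of Klopsch and Lev \cite{klopsch-lev}, and the lower bounds of \cite{schefler-copies}. All these inputs are used even in the part of \cite{huang} that suffices for Theorem~\ref{thm:main}.

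Our proof uses none of these results. It deals with one pair of points and one monomial, namely the lexicographically first invariant monomial separating them. In Section~\ref{sec:monomial} we show that once this monomial is divided by its last variable, its divisors have pairwise distinct weights. In Section~\ref{sec:bounds} the degree bound follows by counting these divisors. In the case of equality the same count determines all the exponents, and a comparison with a single further monomial then gives the condition on $G$.

We close by crediting the ideas taken from earlier work. The exponent vector of our monomial is the normal form vector of \cite[Lemma 3.5]{domokos}, described here by an extremal property; such triangular normal forms also occur in \cite{hubert-labahn}. The use of the two multipliers $2$ and $3$ comes from \cite[Lemma 3.7]{domokos}, and Proposition~\ref{prop:example} is a variant of \cite[Proposition 3.8]{domokos}. Multiples of an exponent vector are reduced modulo an invariant factor in \cite{szz,huang}, and a subgroup of multiples is used in \cite{klopsch-lev} much as in Lemma~\ref{lemma:subgroup}. The exchange step in Lemma~\ref{lemma:first} is familiar from Gr\"obner bases and from lattice tilings attached to Cayley graphs \cite{dougherty-faber}. The passage from products to sums in Lemma~\ref{lemma:count} is a classical inequality of Weyl \cite{weyl}, whose proof is included. What we add is the counting argument, and the short treatment of equality that it makes possible.

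\section{The first separating monomial}\label{sec:monomial}

Every $G$-module $V$ has coordinates $x_1,\dots,x_k$ that are $G$-eigenvectors. The character $a_i$ by which $G$ acts on $x_i$ is the {\it weight} of $x_i$. It lies in the character group $\widehat G\cong G$, which we write additively, and any sequence of weights occurs for some $V$. For $u\in\mn_0^k$, the monomial $x^u=x_1^{u_1}\cdots x_k^{u_k}$ has weight $\sum u_ia_i$ and degree $|u|=\sum u_i$. Call $u\in\mz^k$ a {\it relation} if $\sum u_ia_i=0$. The monomials $x^u$ with $u$ a non-negative relation span $\mathcal{O}(V)^G$, so only monomials need be considered in the definition of $\sepbeta(G)$.

Write $u\prec u'$ if $u\neq u'$ and the last non-zero entry of $u'-u$ is positive. This lexicographic order is a well-ordering of $\mn_0^k$.

For the rest of this section, fix points $v,w\in V$ that are separated by some invariant, but by none of the invariants $x_i^{n_1}$. Let $x^m$ be the invariant monomial separating them with $\prec$-least exponent. Discard the variables not occurring in $x^m$, and call the remaining ones $x_1,\dots,x_k$, in their original order. Thus
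\[m_i\ge 1\qquad\text{for } i=1,\dots,k.\]
If some $x_i$ vanished at one of $v,w$, then it would vanish at both, since $x_i^{n_1}(v)=x_i^{n_1}(w)$, and so would $x^m$. As this is not the case, we have a group homomorphism
\[\varphi\colon\mz^k\to\field^\times,\qquad \varphi(u):=x^u(w)/x^u(v).\]
It is trivial on $n_1\mz^k$, and a monomial $x^u$ separates $v$ and $w$ if and only if $\varphi(u)\neq1$.

\begin{lemma}\label{lemma:first}
With the above notation the following hold:
\begin{itemize}
\item[(i)] $\varphi(u)=1$ for every relation $u$ with $0\le u_k<m_k$.
\item[(ii)] The monomials dividing $x^m/x_k$ have pairwise distinct weights.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Adding multiples of $n_1$ to $u_1,\dots,u_{k-1}$, we may assume that $u$ is a non-negative relation. Since $u\prec m$, the choice of $m$ gives $\varphi(u)=1$.

(ii) Suppose that two divisors $x^u$ and $x^{u'}$ with $u\prec u'$ have the same weight. Then $\delta:=u'-u$ is a relation with $0\le\delta_k<m_k$, so $\varphi(\delta)=1$ by (i). Hence $m-\delta=(m-u')+u$ is a non-negative relation with $\varphi(m-\delta)\neq1$. But $m-\delta\prec m$, contrary to the choice of $m$.
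\end{proof}

\section{Degree bounds by counting}\label{sec:bounds}

Two elementary lemmas turn Lemma~\ref{lemma:first}(ii) into a bound on the degree.

\begin{lemma}\label{lemma:subgroup}
A subgroup $H=\langle a_1,\dots,a_j\rangle$ of $\widehat G$ has at most $n_1\cdots n_j$ elements. If it has exactly that many, then all entries of any relation among $a_1,\dots,a_j$ are divisible by $n_j$.
\end{lemma}

\begin{proof}
Put $q:=n_j$. The generators define a surjection $(\mz/q\mz)^j\to H/qH$, so
\[|H|=|H/qH|\cdot|qH|\le q^j\,|q\widehat G|=q^j\prod_{i=1}^j\frac{n_i}{q}=n_1\cdots n_j.\]
If equality holds, then the surjection is injective, which gives the second claim.
\end{proof}

\begin{lemma}\label{lemma:count}
If the monomials dividing $x^b$ have pairwise distinct weights, then $|b|\le\dstar(G)$. In the case of equality, the non-zero entries of $b$ are $n_1-1,\dots,n_r-1$ in some order.
\end{lemma}

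\begin{proof}
Adding variables with exponent zero and renumbering, we may assume that $k\ge r$ and $b_1\ge\dots\ge b_k$. Put $c_i:=b_i+1$ for $i\le k$, and $c_{k+1}:=0$. The divisors of $x_1^{b_1}\cdots x_j^{b_j}$ have $c_1\cdots c_j$ distinct weights, all in $\langle a_1,\dots,a_j\rangle$. Therefore $c_1\cdots c_j\le n_1\cdots n_j$ for all $j\le k$, by Lemma~\ref{lemma:subgroup}. The inequality $y-1\ge\log y$ and summation by parts now give
\[\dstar(G)-|b|=\sum_{i=1}^k(n_i-c_i)\ge\sum_{i=1}^kc_i\log\frac{n_i}{c_i}
=\sum_{j=1}^k(c_j-c_{j+1})\log\frac{n_1\cdots n_j}{c_1\cdots c_j}\ge0.\]
The first inequality here is strict unless $c_i=n_i$ for all $i\le k$.
\end{proof}

\begin{proposition}\label{prop:example}
If $G$ is cyclic or $n_{s+1}=\dots=n_r=2$, then $\sepbeta(G)\ge\dstar(G)+1$.
\end{proposition}

\begin{proof}
If $G$ is cyclic, a faithful one-dimensional module has invariant ring $\field[x^{n_1}]$, and $n_1=\dstar(G)+1$.

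Otherwise $n_r=2$, so $-1\neq1$ in $\field$. Put $h:=r+1-s\in\{s,s+1\}$. Decompose $\widehat G$ as a direct sum of cyclic groups with generators $e_1,\dots,e_s$ of orders $n_1,\dots,n_s$ and $f_1,\dots,f_{h-1}$ of order $2$. Set $f_h:=f_1+\dots+f_{h-1}$ and $e_{s+1}:=0$. Take the module with coordinates $x_i$ of weight $e_i$ $(1\le i\le s)$ and $y_j$ of weight $e_j+f_j$ $(1\le j\le h)$. A monomial $x^\alpha y^\gamma$ is invariant if and only if
\[n_i\mid\alpha_i+\gamma_i\quad(1\le i\le s)\qquad\text{and}\qquad\gamma_1\equiv\dots\equiv\gamma_h\pmod 2.\]
Such a monomial separates $(1,\dots,1,1)$ from $(1,\dots,1,-1)$ exactly when the $\gamma_j$ are odd. One example is given by $\alpha_i=n_i-1$ and $\gamma_j=1$ for all $i,j$. In every example all $\gamma_j$ are positive, so $\alpha_i+\gamma_i\ge n_i$ for $i\le s$, and the degree is at least $n_1+\dots+n_s+(h-s)=\dstar(G)+1$.
\end{proof}

\begin{proposition}\label{prop:upper}
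Let $v,w\in V$ be separated by an invariant, and let $d$ be the least degree of an invariant monomial separating them.
\begin{itemize}
\item[(i)] We have $d\le\dstar(G)+1$.
\item[(ii)] If $r\ge2$ and $d=\dstar(G)+1$, then $n_{s+1}=\dots=n_r=2$.
\end{itemize}
\end{proposition}

\begin{proof}
If some $x_i^{n_1}$ separates $v$ and $w$, then $d\le n_1\le\dstar(G)+1$, and the last inequality is strict for $r\ge2$. So we may assume that we are in the setting of Section~\ref{sec:monomial}. Write $x^b=x^m/x_k$.

(i) Lemmas~\ref{lemma:first}(ii) and~\ref{lemma:count} give $d\le|m|=|b|+1\le\dstar(G)+1$.

(ii) Now $|m|=d$, and by Lemma~\ref{lemma:count} the non-zero entries of $b$ are $n_1-1,\dots,n_r-1$ in some order. Suppose that $b_k>0$. Then all entries of $b$ are positive, so $k=r\ge2$. As the divisors of $x^b$ have $n_1\cdots n_r$ distinct weights, Lemma~\ref{lemma:subgroup} applied to the relation $m$ gives $n_r\mid m_1$. This is impossible, because $m_1=b_1\equiv-1\pmod{n_r}$. Hence $b_k=0$ and $k=r+1$. After renumbering $x_1,\dots,x_r$, which does not affect the two assertions of Lemma~\ref{lemma:first}, we have
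\[m=(n_1-1,\dots,n_r-1,1).\]

Let $t$ be the number of indices $i$ with $n_i\ge3$, so that $m_i=1$ for $i>t$. We must show that $t\le s$, and may assume that $t\ge1$. The $n_1\cdots n_t$ sums $\sum_{i=1}^tu_ia_i$ with $0\le u_i<n_i$ are distinct by Lemma~\ref{lemma:first}(ii). By Lemma~\ref{lemma:subgroup} they exhaust $\langle a_1,\dots,a_t\rangle$, and every relation among $a_1,\dots,a_t$ is divisible by $n_t$.

Since $\varphi(m)\neq1$, there is an $l\in\{2,3\}$ with $\varphi(lm)\neq1$. Write
\[\sum_{i=1}^tlm_ia_i=\sum_{i=1}^tu_ia_i\quad\text{with }0\le u_i<n_i,\]
and set $m':=(u_1,\dots,u_t,l,\dots,l)\in\mn_0^{r+1}$. Then $m'-lm$ is a relation involving only $a_1,\dots,a_t$. This has two consequences. First, $m'$ is a relation, and $\varphi(m')=\varphi(lm)\neq1$ by Lemma~\ref{lemma:first}(i); thus $|m'|\ge d=|m|$. Second, $u_i\equiv lm_i\equiv-l\pmod{n_t}$ for $i\le t$. So $n_i-u_i$ is a positive integer congruent to $l$ modulo $n_t$, and since $l\le3\le n_t$, we get $u_i\le n_i-l=m_i-(l-1)$.

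In passing from $m$ to $m'$, therefore, each of the first $t$ entries drops by at least $l-1$, while each of the other $r+1-t$ entries rises by $l-1$. Consequently
\[0\le|m'|-|m|\le(l-1)(r+1-2t),\]
and $t\le\lfloor(r+1)/2\rfloor=s$.
\end{proof}

\begin{theorem}[Domokos]\label{thm:main}
Every finite abelian group $G$ satisfies
\[\sepbeta(G)\le\dstar(G)+1.\]
Equality holds if and only if $G$ is cyclic or $n_{s+1}=\dots=n_r=2$, where $r\in\{2s-1,2s\}$.
\end{theorem}

\begin{proof}
The inequality is Proposition~\ref{prop:upper}(i). If equality holds and $G$ is not cyclic, then some pair of points in some module has $d=\dstar(G)+1$, and Proposition~\ref{prop:upper}(ii) applies. The converse is Proposition~\ref{prop:example}.
\end{proof}

As in \cite[Corollary 3.11]{domokos}, the comparison with the Noether number follows.

\begin{corollary}\label{cor:strict}
If $G$ is not cyclic and $n_{s+1}\neq2$, then $\sepbeta(G)<\beta(G)$.
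\end{corollary}

\begin{proof}
Let $a_1,\dots,a_r$ generate the summands in a decomposition of $\widehat G$ into cyclic groups of orders $n_1,\dots,n_r$, and let $a_{r+1}$ be their sum. For these weights the monomial $x_1^{n_1-1}\cdots x_r^{n_r-1}x_{r+1}$ is invariant. It is not a product of two non-constant invariant monomials, since one of the factors would divide $x_1^{n_1-1}\cdots x_r^{n_r-1}$. Hence $\beta(G)\ge\dstar(G)+1$, whereas $\sepbeta(G)\le\dstar(G)$ by Theorem~\ref{thm:main}.
\end{proof}

\end{document}
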